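# Bounding counterexamples to Marshall's elementary type conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marshall's elementary type conjecture predicts the structure of every finite linked quaternionic pairing, the abstract counterpart of the Hilbert symbol of a field with finitely many square classes. We prove that if the conjecture fails for a pairing whose norm groups all have index at most $2^r$, then it fails for such a pairing with at most $2^{56r^2}$ square classes. For each $r$, and for each number of quaternion classes, the conjecture is therefore a finite problem. As applications, we prove the conjecture when all the non-zero bilinear forms attached to the pairing have rank greater than $28r$, and we show that a non-degenerate linked pairing with more than $2^{28r^3}$ square classes has a norm group of index $2$. We do not prove the conjecture in full.

## 1. Introduction

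The theory of quadratic forms over a field $K$ of characteristic different from $2$ is governed by very little data. One needs only the group $K^\times/(K^\times)^2$, the class of $-1$, and the norm groups of the quadratic extensions. These are all recorded by the pairing that sends two square classes to the class of their quaternion algebra. It is natural to ask how much of the theory follows from the formal properties of this pairing.

Marshall and Yucas [MY] isolated those properties, which we write additively. A *pairing* consists of a finite-dimensional $\mathbb F_2$-space $V$, an element $\varepsilon\in V$, and a symmetric bilinear map $V\times V\to B$, $(a,b)\mapsto ab$, whose values span $B$ and which satisfies $aa=a\varepsilon$. It is *linked* if it has the common slot property:
$$ab=cd\quad\Longrightarrow\quad ab=ax=cx\ \text{ for some }x\in V. \tag{L}$$
The *norm group* of $a$ is $N(a)=\{x: ax=0\}$. We put $Q(a)=aV$, so that $N(a)$ has index $|Q(a)|$, and
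$$r(V)=\max_{a\in V}\dim Q(a).$$

Call a pairing *basic* if $\dim B\le 1$; the Hilbert symbols of local fields are examples. Call it *elementary* if it can be built from basic pairings by products and group ring extensions (see Section 2.1).

**Conjecture 1** (Marshall [M2], [M3]). *Every linked pairing is elementary.*

Marshall states the conjecture for finitely generated abstract Witt rings, where the quaternion classes are not required to lie in a group. We work throughout in the bilinear setting of [MY].

For fields, Pstrągowski [P] has recently proved Efrat's elementary type conjecture on maximal pro-$p$ Galois groups. His proof constructs valuations on the field, and an abstract pairing is not known to come from a field. In the abstract setting, Conjecture 1 is known for reduced pairings [M1] and for small $\dim V$, by enumerations beginning with [CM]. A further line of work, going back to Kaplansky [K], treats very small values of $r(V)$ or of the number of quaternion classes; see [FY2] and the survey [M3]. Fitzgerald and Yucas [FY1] also give criteria for the existence of a local factor.

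We know of no earlier result that applies to an arbitrary value of $r(V)$. The difficulty is that a bound on $r(V)$ does not bound $\dim V$, as the dyadic local fields show. Our main result is that it does bound the size of a smallest counterexample.

**Theorem 1.** *Suppose there is a linked pairing $V$ with $r(V)\le r$ which is not elementary. Then there is one with $r(V)\le r$ and $\dim V\le 56r^2$.*

A pairing taking at most $m$ values has $r(V)\le\log_2 m$. So the truth of Conjecture 1 for all such pairings also follows from a finite check.

The proof studies the symmetric bilinear forms $f(ab)$, for $f\in B^*$, and has two steps. First we dualise (L) and average. This shows that the ranks of these forms behave like the sizes of sets under intersection, union and symmetric difference, with errors at most a constant times $r$. Secondly we take a form which cannot be written as a sum of forms of smaller rank. If its rank exceeds $28r$, the approximate statements have exact consequences. They single out a class $\beta\in B$, and a double count shows that the pairing is still linked modulo $\beta$. If that quotient is elementary, then $\beta$ belongs to a basic direct factor.

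The method says nothing when $\dim V$ is comparable with $r(V)$, and this is why we fall short of Conjecture 1. It does give two unconditional results, which we prove in Section 5.

**Corollary 1.** *Let $V$ be a linked pairing such that every non-zero $f\in B^*$ has rank greater than $28\,r(V)$. Then $V$ is a product of basic pairings. In particular, Conjecture 1 holds for $V$.*

**Corollary 2.** *Let $V$ be a linked pairing in which $N(a)$ has index at least $4$ for every $a\ne0$. Then $\dim V\le 28\,r(V)^3$.*

**Remark 1.1.** Finite dimensionality is essential. Adjoining vectors one at a time, one obtains a countably infinite space $V$ with an alternating map to $B=\mathbb F_2^2$ such that $x\mapsto(ax,cx)$ maps onto $B^2$ for all independent $a,c$. This satisfies (L), and $N(a)$ has index $4$ for every $a\neq 0$. So Corollary 2 cannot be obtained by formal manipulation of common slots alone.

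## 2. Preliminaries

Background on linked pairings and their Witt rings can be found in [M2] and [MY]. Apart from the standard constructions recalled here, the proofs use only linear algebra.

### 2.1. Elementary pairings

Write $a\perp b$ if $ab=0$. The Witt ring of a linked pairing depends only on the triple $(V,\varepsilon,\perp)$, and the following notions refer to this triple.

**Definition 2.1.** The *product* of $V_1$ and $V_2$ is $V_1\oplus V_2$, with $\varepsilon=\varepsilon_1+\varepsilon_2$ and with $\perp$ defined componentwise.

The *group ring extension* of $V$ is $V\oplus\mathbb F_2t$, with the same $\varepsilon$. Two non-zero elements $a,b$ are orthogonal in it exactly when either both lie in $V$ and are orthogonal there, or both lie outside $V$ and $a+b=\varepsilon$.

A pairing is *elementary* if its triple is isomorphic to one obtained from basic pairings by finitely many of these operations.

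The *radical* of $V$ is $\operatorname{Rad}V=\{a: aV=0\}$. The pairing descends to $V/\operatorname{Rad}V$, and this changes neither $B$, nor $r(V)$, nor the validity of (L).

**Lemma 2.2.**

(i) *A pairing $V$ is elementary if and only if $V/\operatorname{Rad}V$ is. The same holds for the property of being a product of basic pairings.*

(ii) *If $V$ is elementary and $\xi\in V^*$ vanishes on $\operatorname{Rad}V$, then $\xi$ vanishes on $N(w)$ for some $w\in V$.*

*Proof.* (i) Choosing a complement to the radical exhibits $V$ as the product of $V/\operatorname{Rad}V$ and a zero pairing, which is basic. This gives one implication.

For the other, note that dividing by the radical preserves basic pairings and commutes with products. The group ring extension of a non-zero space has zero radical, and that of the zero space is basic.

(ii) We use induction on the construction of $V$. If $B=0$, then $\xi=0$. If $B=\mathbb F_2$, then $\xi$ has the form $x\mapsto wx$. For a product, choose $w$ componentwise.

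Finally let $V=V'\oplus\mathbb F_2t$ with $V'\ne0$. If $\xi(y)=0$ for some $y\notin V'$, take $w=y+\varepsilon$, so that $N(w)=\{0,y\}$. Otherwise $\xi$ vanishes on $V'$, and any non-zero $w\in V'$ has $N(w)\subseteq V'$. ∎

### 2.2. The forms attached to a pairing

From now on $V$ is a linked pairing, $r=r(V)$ and $W=B^*$. We call the elements of $W$ *forms*. For $f\in W$ and $a\in V$, let $f_a\in V^*$ be the functional $x\mapsto f(ax)$. Put
$$R_f=\{a\in V:f_a=0\},\qquad S_f=\{f_a:a\in V\},\qquad \rho(f)=\dim S_f .$$
Thus $\rho(f)$ is the rank of $f$. By symmetry and finite dimensionality, $S_f$ is the annihilator of $R_f$. Clearly $S_{g+h}\subseteq S_g+S_h$. We write
$$s(g,h)=\dim(S_g\cap S_h).$$

For subspaces $S,S'\subseteq V^*$, put $d(S\mid S')=\dim\big((S+S')/S'\big)$, and abbreviate $d(S_g\mid S_h)$ to $d(g\mid h)$. The function $d$ is monotone and subadditive in its first argument, and it satisfies the triangle inequality. Moreover, for every subspace $T$,
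$$\dim(S\cap T)\le\dim(S'\cap T)+d(S\mid S'). \tag{2.1}$$

**Lemma 2.3.** *For all $g,h\in W$ we have $\rho(g+h)\ge\rho(g)+\rho(h)-2s(g,h)$.*

*Proof.* The map $a\mapsto g_a=h_a$ sends $R_{g+h}$ to $S_g\cap S_h$. Its kernel is $R_g\cap R_h$, which has codimension $\rho(g)+\rho(h)-s(g,h)$ in $V$. ∎

**Lemma 2.4.** *For any set $H\subseteq W$, the space $\sum_{h\in H}S_h$ is the sum of at most $2r$ of its summands.*

*Proof.* It is enough to show that $m\le 2r$ whenever $h_1,\dots,h_m$ satisfy $S_{h_i}\not\subseteq\sum_{j<i}S_{h_j}$ for all $i$.

Choose $x_i\in\bigcap_{j<i}R_{h_j}$ with $x_i\notin R_{h_i}$. For each $i$ we have $h_i(ax_i)=1$ for exactly half of all $a\in V$. Hence some $a$ satisfies this equation for at least $m/2$ indices $i$. Since $h_j(ax_i)=0$ for $j<i$, the corresponding elements $ax_i\in Q(a)$ are linearly independent. So $m/2\le r$. ∎

The next lemma is the dual form of (L).

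**Lemma 2.5.** *Suppose that $g_a=h_c$. Then $g$ and $h$ agree on $Q(a)\cap Q(c)$. Consequently there is $e\in W$ which agrees with $g$ on $Q(a)$ and with $h$ on $Q(c)$, that is,*
$$e_a=g_a=h_c=e_c .$$
*The proportion of such $e$ in $W$ is at least $2^{-2r}$.*

*Proof.* By (L), an element $\gamma\in Q(a)\cap Q(c)$ can be written as $\gamma=ax=cx$. Then $g(\gamma)=g_a(x)=h_c(x)=h(\gamma)$. The two functionals therefore glue to one on $Q(a)+Q(c)$. This space has dimension at most $2r$, and any extension to $B$ will do. ∎

## 3. Step 1 of the main result: approximate intersections and unions

In a product of basic pairings, a form corresponds to a set of factors, and adding forms corresponds to taking symmetric differences. We show that in any linked pairing one can also take intersections and unions, up to a controlled error. Put
$$\mu=2r .$$

**Lemma 3.1.** *Let $g,h\in W$ and $s=s(g,h)$. There is a form $e$, which we call a* meet *of $g$ and $h$, such that*

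(a) $\rho(g+e)\le\rho(g)-s+\mu$ *and* $\rho(h+e)\le\rho(h)-s+\mu$;

(b) $d(e\mid g)\le\mu$ *and* $d(e\mid h)\le\mu$;

(c) $s-\mu\le\rho(e)\le s+\mu$.

*Proof.* Consider the vector spaces
$$P=\{(a,c)\in V^2: g_a=h_c\},\qquad P_e=\{(a,c)\in P: e_a=g_a,\ e_c=h_c\}.$$
By Lemma 2.5, each point of $P$ lies in $P_e$ for a proportion at least $2^{-\mu}$ of all $e$. So we may fix $e$ such that $P_e$ has codimension at most $\mu$ in $P$.

The first projection of $P$ is $\{a:g_a\in S_h\}$, which has codimension $\rho(g)-s$ in $V$. The first projection of $P_e$ has codimension at most $\mu$ in this space, and it lies in $R_{g+e}$. This proves the first inequality of (a), and the second is symmetric.

Next, $P$ contains $R_g\times R_h$, and $a+c\in R_e$ whenever $(a,c)\in P_e\cap(R_g\times R_h)$. Hence $R_e\cap(R_g+R_h)$ has codimension at most $\mu$ in $R_g+R_h$. Taking annihilators gives
$$d(S_e\mid S_g\cap S_h)\le\mu .$$
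This implies (b) and the upper bound in (c). The lower bound follows from (a) and $\rho(g)\le\rho(g+e)+\rho(e)$. ∎

Since $g+h=(g+e)+(h+e)$, part (a) gives a near converse to Lemma 2.3:
$$\rho(g+h)\le\rho(g)+\rho(h)-2s(g,h)+2\mu. \tag{3.1}$$

A subspace can meet two others trivially and still lie in their sum. The following proposition shows that the spaces $S_f$ cannot do this on a large scale.

**Proposition 3.2.** *Let $g,h\in W$. There is a form $u$, which we call a* join *of $g$ and $h$, such that*

(a) $d(S_g+S_h\mid S_u)\le3\mu$;

(b) $s(f,u)\le s(f,g)+s(f,h)+8\mu$ *for every* $f\in W$.

*Proof.* Let $e$ be a meet of $g$ and $h$, and put $h'=h+e$ and $u=g+h'$. Lemma 3.1(b) gives
$$d(h'\mid h)\le\mu,\qquad d(S_g+S_h\mid S_g+S_{h'})\le\mu. \tag{3.2}$$
The second inequality shows that
$$\dim(S_g+S_{h'})\ge\rho(g)+\rho(h)-s(g,h)-\mu .$$
As $\rho(h')\le\rho(h)-s(g,h)+\mu$, it follows that $s(g,h')\le2\mu$. By Lemma 2.3, the subspace $S_u$ of $S_g+S_{h'}$ has codimension at most $s(g,h')$. Thus
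$$d(S_g+S_{h'}\mid S_u)\le2\mu, \tag{3.3}$$
and (a) follows from (3.2) and (3.3).

For (b), let $v$ be a meet of $f$ and $u$. By (3.3) and Lemma 3.1(b) we have $d(g+v\mid u)\le3\mu$, that is,
$$s(g+v,u)\ge\rho(g+v)-3\mu .$$
Apply (3.1) to the decomposition $h'+v=u+(g+v)$. This yields
$$\rho(g+v)+\rho(h'+v)\le\rho(u)+8\mu\le\rho(g)+\rho(h')+8\mu .$$
Bounding both terms on the left from below by Lemma 2.3, we obtain
$$\rho(v)\le s(v,g)+s(v,h')+4\mu .$$
Now $d(v\mid f)\le\mu$. So (2.1) and (3.2) give
$$s(v,g)\le s(f,g)+\mu,\qquad s(v,h')\le s(f,h)+2\mu .$$
Finally $s(f,u)\le\rho(v)+\mu$ by Lemma 3.1(c). Combining these inequalities proves (b). ∎

## 4. Step 2 of the main result: isolating a quaternion class

Suppose $B\neq0$, and let $\lambda$ be the least integer such that the forms of rank at most $\lambda$ span $W$. The spaces $S_h$ with $\rho(h)\le\lambda$ then span the annihilator of $\operatorname{Rad}V$. So Lemma 2.4 gives
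$$\dim(V/\operatorname{Rad}V)\le 2r\lambda. \tag{4.1}$$

Until the end of the proof of Proposition 4.6 we assume that
$$\lambda>28r=14\mu. \tag{4.2}$$

The forms of rank less than $\lambda$ span a proper subspace of $W$. Choose among them a basis of that subspace, and complete it to a basis of $W$ by forms of rank $\lambda$. Let $f$ be the last basis element, and let $W'$ be the hyperplane spanned by the others. Then:

- $\rho(f)=\lambda$;
- every form outside $W'$ has rank at least $\lambda$;
- $W'$ is spanned by forms of rank at most $\lambda$.

Let $\beta$ be the non-zero element of $B$ annihilated by $W'$. Thus $g\notin W'$ means that $g(\beta)=1$.

**Lemma 4.1.** *We have $s(f,h)\le\mu$ for $h\in W'$, and $s(f,g)\ge\lambda-\mu$ for $g\notin W'$. In particular, $d(g\mid h)>r$ for all such $g$ and $h$.*

*Proof.* Let $h$ be any form and let $e$ be a meet of $f$ and $h$. One of $f+e$ and $e$ lies outside $W'$, and so has rank at least $\lambda$. By Lemma 3.1(a) and (c),
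$$s(f,h)\le\mu\quad\text{or}\quad s(f,h)\ge\lambda-\mu. \tag{4.3}$$

Let $H$ be the set of forms satisfying the first alternative. If $g,h\in H$ and $u$ is a join of them, then (2.1) and Proposition 3.2 give
$$s(f,g+h)\le s(f,u)+3\mu\le13\mu<\lambda-\mu .$$
By (4.3), $g+h\in H$. So $H$ is a subspace, and it does not contain $f$.

Now let $h\in W'$ have rank at most $\lambda$, and again let $e$ be a meet of $f$ and $h$. Both $f+e$ and $h+e$ have rank at most $\lambda-s(f,h)+\mu$. One of them lies outside $W'$, because their sum does. Hence $s(f,h)\le\mu$. Such forms $h$ span $W'$, so $H=W'$, and the first assertion follows from (4.3).

Finally, for $g\notin W'$ and $h\in W'$,
$$d(g\mid h)\ge d(S_f\cap S_g\mid S_h)\ge s(f,g)-s(f,h)\ge\lambda-2\mu>r. \qquad ∎$$

We now pass from these estimates to exact statements. Put
$$X=\{a\in V:\beta\in Q(a)\},\qquad V_0=V\setminus X .$$
Note that $R_g\subseteq V_0$ for every $g\notin W'$.

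**Lemma 4.2.**

(i) *We have $|V_0|\le2^r|R_f|$.*

(ii) *For $h\in W'$, every coset of $R_h$ meets $X$.*

*Proof.* If $c\in V_0$, then $\beta\notin Q(c)$. So among the forms $g\notin W'$, the proportion with $g_c=0$ is $2^{-\dim Q(c)}\ge2^{-r}$. By averaging, for every set $A\subseteq V_0$ there is $g\notin W'$ with
$$|A\cap R_g|\ge2^{-r}|A| .$$

Taking $A=V_0$ gives (i), since $|R_g|\le|R_f|$.

If a coset of $R_h$ were contained in $V_0$, we could take it for $A$. We would get $|R_h\cap R_g|\ge2^{-r}|R_h|$, that is, $d(g\mid h)\le r$. This contradicts Lemma 4.1. ∎

Let $\overline V$ denote the space $V$ equipped with the induced pairing into $B/\{0,\beta\}$. Its norm groups are
$$\overline N(w)=\{z\in V: wz\in\{0,\beta\}\}.$$

**Proposition 4.3.** *For every $a\in X$ and $w\in V$ there is $z\in\overline N(w)$ with $az=\beta$. Moreover, $V_0$ is a subspace of $V$.*

*Proof.* Suppose that $\beta\notin a\overline N(w)$. Choose $g\in W$ which vanishes on $a\overline N(w)$ and has $g(\beta)=1$. Then $g_a$ vanishes on the kernel of the map $z\mapsto wz \bmod\beta$. Hence $g_a=h_w$ for some $h\in W'$.

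By Lemma 4.2(ii) there is $c\in(w+R_h)\cap X$. Then $g_a=h_c$ and $\beta\in Q(a)\cap Q(c)$. Lemma 2.5 gives $g(\beta)=h(\beta)=0$, a contradiction.

For the second assertion, let $v,w\in V_0$ and suppose that $v+w\in X$. Choose $z\in\overline N(w)$ with $(v+w)z=\beta$. Since $w\notin X$, we have $wz=0$. So $vz=\beta$, contrary to $v\in V_0$. ∎

**Lemma 4.4.** *If $v,v'\in V_0$, then $\beta\notin Q(v)+Q(v')$.*

*Proof.* Suppose that $vb+v'b'=\beta$. By Lemma 4.2(i), $\dim(V_0/R_f)\le r$. So the conditions
$$ab=0,\qquad f_a(V_0)=0$$
on $a$ define a subspace of codimension at most $2r$. The subspace $V_0$ has codimension at least $\lambda-r>2r$. We can therefore fix $a\in X$ satisfying both conditions. Put $\xi=f_a$.

We claim that *for every $c\in a+V_0$ there is $g\notin W'$ with $g_c=\xi$.*

For $c\in V$, let $m(c)$ be the number of $h\in W'$ with $h_c=0$, and let $n(c)$ be the number of $g\notin W'$ with $g_c=\xi$. Then $n(c)$ is either $0$ or $m(c)$. For $c\in V_0$ there is some $g\notin W'$ with $g_c=0$, and so there are exactly $m(c)$ of them.

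Fix $g\notin W'$. Since $R_g\subseteq V_0$ and $\xi$ vanishes on $V_0$, we have $\xi\in S_g$. Thus $\{c:g_c=\xi\}$ is a coset of $R_g$. This coset lies in $a+V_0$. Indeed, if $g_c=f_a$, then Lemma 2.5 provides $e$ with $e_a=e_c=f_a$. As $\beta\in Q(a)$, we have $e(\beta)=f(\beta)=1$, and therefore $a+c\in R_e\subseteq V_0$.

Counting pairs now gives
$$
\begin{aligned}
\sum_{c\in a+V_0}n(c)&=\sum_{g\notin W'}|R_g|=\sum_{c\in V_0}m(c)=\sum_{h\in W'}|R_h\cap V_0|\\
&\ge\sum_{h\in W'}|R_h\cap(a+V_0)|=\sum_{c\in a+V_0}m(c).
\end{aligned}
$$
Since $n(c)\le m(c)$, we must have $n(c)=m(c)\ge1$ for every $c\in a+V_0$. This proves the claim.

Apply the claim to $c=a+v$ and to $c'=a+v+v'$, and then apply Lemma 2.5. We obtain a form $e$ with $e_c=e_{c'}=\xi$, and in particular $e_{v'}=0$. On $Q(c)$, the form $e$ agrees with a form outside $W'$. As $c\in X$, this gives $e(\beta)=1$. But then
$$0=f(ab)=\xi(b)=e(ab+vb)=e(\beta+v'b')=1,$$
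which is absurd. ∎

**Proposition 4.5.** *The pairing $\overline V$ is linked.*

*Proof.* Suppose that $ab\equiv cd \pmod\beta$. If $ab=cd$, we apply (L) in $V$.

Otherwise $ab+cd=\beta$. By Lemma 4.4, one of $a$ and $c$ lies in $X$, say $a$. Choose $z$ with $az=\beta$. Then $a(b+z)=cd$, and (L) gives $x$ with
$$ax=cx=cd\equiv ab\pmod\beta. \qquad ∎$$

It remains to lift the structure of $\overline V$ to $V$. Compare the criteria for local factors in [FY1].

**Proposition 4.6.** *If $\overline V$ is elementary, then so is $V$. If $\overline V$ is a product of basic pairings, then so is $V$.*

*Proof.* Assume that $\overline V$ is elementary. Put
$$L=\operatorname{Rad}\overline V=\{x:Q(x)\subseteq\{0,\beta\}\},\qquad V_2=\{a\in V:aL=0\}.$$

We first show that $V_2\subseteq V_0$. If $a\in V_2$, then $f_a$ vanishes on $L$. By Lemma 2.2(ii), it vanishes on $\overline N(w)$ for some $w$. If $a$ were in $X$, Proposition 4.3 would give $z\in\overline N(w)$ with $f_a(z)=f(\beta)=1$. So $a\in V_0$.

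It follows that $L\cap V_2=\operatorname{Rad}V$. The pairing $L\times V\to\{0,\beta\}$ has left kernel $\operatorname{Rad}V$ and right kernel $V_2$, so $V_2$ has codimension $\dim(L/\operatorname{Rad}V)$. Hence, if $V_1$ is a complement of $\operatorname{Rad}V$ in $L$, then
$$V=V_1\oplus V_2,\qquad V_1V_2=0 .$$

For $a_i,b_i\in V_i$ we have $a_1b_1\in\{0,\beta\}$ and $a_2b_2\ne\beta$. So $(a_1+a_2)(b_1+b_2)=0$ if and only if $a_1b_1=a_2b_2=0$. Writing $\varepsilon=\varepsilon_1+\varepsilon_2$, we also have $a_ia_i=a_i\varepsilon_i$. Thus $V$ is the product of the basic pairing $V_1$ and the pairing $V_2$.

The radical of $V_2$ is $\operatorname{Rad}V$. The natural isomorphism
$$V_2/\operatorname{Rad}V\longrightarrow\overline V/L$$
preserves the distinguished element. It also preserves orthogonality in both directions, because no product of elements of $V_2$ equals $\beta$. Both assertions now follow from Lemma 2.2(i). ∎

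*Proof of Theorem 1.* Among the non-elementary linked pairings with $r(V)\le r$, choose one with $\dim B$ minimal. Then $B\ne0$. By Lemma 2.2(i) we may assume that $\operatorname{Rad}V=0$.

Suppose that $\lambda>28\,r(V)$. Then $\overline V$ is linked by Proposition 4.5. It has $r(\overline V)\le r$ and a smaller space of values, so it is elementary. By Proposition 4.6, $V$ is elementary, a contradiction.

Hence $\lambda\le28\,r(V)$, and (4.1) gives $\dim V\le56r^2$. ∎

## 5. Application: two unconditional structure results

### 5.1. Pairings whose forms have large rank

*Proof of Corollary 1.* We use induction on $\dim B$. If $B=0$, then $V$ is basic.

Otherwise (4.2) holds, and $\overline V$ is linked by Proposition 4.5. The forms of $\overline V$ are the elements of $W'$, with unchanged ranks, and $r(\overline V)\le r(V)$. So $\overline V$ satisfies the hypothesis, and by induction it is a product of basic pairings. By Proposition 4.6, so is $V$. ∎

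### 5.2. Norm groups of index two

*Proof of Corollary 2.* We may assume that $V\neq0$. Then $r\ge2$ and $\operatorname{Rad}V=0$. By (4.1), it suffices to show that $\lambda\le14r^2$. This is clear if $\lambda\le28r$, so we assume (4.2) and use the notation of Section 4.

By hypothesis, no non-zero $x$ has $Q(x)\subseteq\{0,\beta\}$. Hence $\sum_{h\in W'}S_h=V^*$. By Lemma 2.4 there are $h_1,\dots,h_m\in W'$, with $1\le m\le2r$, such that
$$S_{h_1}+\dots+S_{h_m}=V^* .$$

Put $u_1=h_1$, and for $j\ge 2$ let $u_j$ be a join of $u_{j-1}$ and $h_j$. If $u_{j-1}\in W'$, then Lemma 4.1 and Proposition 3.2(b) give
$$s(f,u_j)\le10\mu<\lambda-\mu ,$$
so $u_j\in W'$ by Lemma 4.1. By induction, $u_m\in W'$.

Applying Proposition 3.2(a) at each of the $m-1$ joins, we get $d(V^*\mid S_{u_m})\le3\mu(m-1)$. Therefore, by (2.1) and Lemma 4.1,
$$\lambda=\dim S_f\le s(f,u_m)+3\mu(m-1)\le\mu+3\mu(2r-1)\le12r^2 . \qquad ∎$$

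In particular, for each $r\ge2$ there are, up to isomorphism, only finitely many linked pairings in which $N(a)$ has index exactly $2^r$ for every $a\neq0$. For $r=1$ there are infinitely many, as the Hilbert symbols of the finite extensions of $\mathbb Q_2$ show.
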